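\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title[A short proof of the JSJ-type decomposition]{A short proof of the JSJ-type decomposition theorem for symplectic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christian and Menke showed that an exact or weak symplectic filling of a contact 3-manifold splits along any mixed torus in its boundary. We give a simpler proof. One symplectic cut turns the mixed torus into a sphere, the sphere is filled by holomorphic discs in the classical way, and a linear interpolation of forms exhibits the round 1-handle. Neither Reeb dynamics nor punctured holomorphic curves are needed.
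\end{abstract}
\maketitle

\section{Introduction}

When a contact 3-manifold is cut along a surface, one would like its symplectic fillings to come apart as well. Eliashberg proved that they do for spheres, and Christian and Menke proved that they do for \emph{mixed tori}. The aim of this paper is to obtain the second result from the holomorphic discs behind the first.

A \emph{weak filling} of $(M,\xi)$ is a compact symplectic 4-manifold $(W,\omega)$ with oriented boundary $M$ and $\omega|_\xi>0$. It is an \emph{exact filling} if $\omega$ comes with a primitive $\lambda$ whose restriction to $M$ is a contact form for $\xi$. Here are some results on fillings which rest on mixed tori.
\begin{itemize}
\item (Christian and Menke \cite{CM}) Legendrian surgery on a knot in $(S^3,\xi_{\mathrm{std}})$ having stabilizations of both signs gives a manifold with only one exact filling.
\item (Christian and Li \cite{CL}, Etnyre and Roy \cite{ER}) The exact fillings of virtually overtwisted lens spaces are classified up to diffeomorphism.
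\item (Min \cite{Min}) Mixed tori give examples of strongly fillable contact manifolds with no exact filling.
\end{itemize}

A convex torus $T\subset(M,\xi)$ is \emph{mixed} if it is the middle level of an embedded $T^2\times[0,2]$ which is not universally tight and whose two halves are basic slices. Write $s_i$ for the dividing slope of $T^2\times\{i\}$, in coordinates for which $s_0=-1$ and $s_1=\infty$. Then $s_2$ is an integer. To \emph{split $(M,\xi)$ along $T$ with slope $s\in\ZZ$}, cut $M$ open along $T$ and close up each of the two new boundary components with a solid torus of meridional slope $s$. The dividing curves are longitudes of these solid tori, so each carries a unique tight contact structure extending $\xi$.

\begin{theorem}[Christian--Menke {\cite[Theorem 1.1]{CM}}]\label{thm:main}
Let $T$ be a mixed torus, with slopes $s_0=-1$, $s_1=\infty$ and $s_2$, in a closed cooriented contact 3-manifold $(M,\xi)$. For every exact (respectively, weak) filling $(W,\omega)$ of $(M,\xi)$ there is a possibly disconnected $(W',\omega')$ with the following properties:
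\begin{itemize}
\item it is an exact (respectively, weak) filling of a contact manifold $(M',\xi')$;
\item $(M',\xi')$ is obtained by splitting $(M,\xi)$ along $T$ with a slope $0\le s\le s_2-1$;
\item attaching a round symplectic 1-handle to $(W',\omega')$ recovers $(W,\omega)$.
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{CM}, the filling is recovered up to deformation: a Liouville homotopy in the exact case, and a path of weak fillings in the weak case.
\end{remark}

The only earlier proof we know is that of \cite{CM}, which is adapted to higher genus in \cite{CM2}. It builds a contact form with controlled Reeb orbits out of sutured pieces. It then studies two moduli spaces of punctured curves, using holomorphic buildings and Siefring's intersection theory, and locates the handle by a sequence of Moser arguments.

Our starting point is that a mixed torus has a model in the standard $S^1\times S^2$ which contains all the circles over a closed hemisphere. This leaves room to attach a symplectic 2-handle which compresses $T$ to a sphere. Each holomorphic disc filling that sphere meets the cocore of the handle once. Removing the cocore therefore leaves a solid torus in $W$ foliated by symplectic annuli. One interpolation, the same for exact and weak fillings, turns a neighborhood of this solid torus into a round handle.

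The tools have earlier sources. Filling by discs is due in this setting to Gromov \cite{Gr} and Eliashberg \cite{El90}; see also Ye \cite{Ye}. The 2-handle is a symplectic cut in the sense of Lerman \cite{Le}. Handles of this kind appear in work of Gay \cite{Ga}, Eliashberg \cite{El04} and Wendl \cite{We}, and ours is an instance of the blow-down of a Giroux domain, which Massot, Niederkr\"uger and Wendl \cite{MNW} use to obstruct fillings. Our model is related to Giroux's description of virtually overtwisted circle bundles \cite{Gi01}. The idea of compressing $T$ was suggested by Yasui's reducible Legendrian surgeries \cite{Ya} and their explanation by Chakraborty, Etnyre and Min \cite{CEM} in terms of basic slices of opposite signs. The final interpolation is a version of Thurston's trick \cite{Th}.

\section{Background}

Contact structures are positive and cooriented, and $\theta$ is the coordinate on $S^1=\RR/2\pi\ZZ$. Weakly fillable contact manifolds are tight \cite{Gr,El90}.

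\subsection{Convex tori}\label{sec:convex}
We use the following facts from \cite{Gi91}. A closed oriented surface in $(M,\ker\alpha)$ is convex, with dividing set $\{u=0\}$, if it carries a function $u$ with
\[
u\,d\alpha+\alpha\wedge du>0 .
\]
Any foliation divided by the same curves can be made the characteristic foliation by an isotopy through convex surfaces, and the characteristic foliation determines the germ of $\xi$. In particular, the result of splitting along $T$ is unchanged by an isotopy of $T$ through convex tori. By Gray's theorem it is also unchanged by a deformation of $\xi$ during which $T$ stays convex.

\begin{definition}
An \emph{oval} is a smooth compact disc $\Delta$ in the $(p,y)$-plane whose boundary meets $\{p=0\}$ in two points, one on each side of the origin, and elsewhere satisfies $p\,dy/d\ell>0$. Here $\ell$ is counterclockwise arclength. We orient $S^1\times\partial\Delta$ by $d\theta\wedge d\ell$. A 1-form $\beta$ on this torus is \emph{adapted} if $\beta(\partial_\theta)$ has the sign of $p$ everywhere and $\beta=p\,d\theta$ near $\{p=0\}$.
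\end{definition}

\begin{lemma}\label{lem:adapted}
Let $\beta$ be adapted, and let $\eta$ be a 2-form on $S^1\times\partial\Delta$ which is a positive multiple of $dp\wedge d\theta$ along $\{p=0\}$. For all large $k$, the function $u=\sinh(ky)$ satisfies $u\,\eta+\beta\wedge du>0$. In particular, a torus on which a contact form is adapted is convex, with dividing set $\{y=0\}$.
\end{lemma}

\begin{proof}
We must show that $\tanh(ky)\,\eta+k\,\beta\wedge dy>0$. The points of $\partial\Delta$ with $p=0$ are its top and bottom, so $y\,\eta>0$ near $\{p=0\}$. The form $\beta\wedge dy$ is nonnegative, and is positive where $p\neq0$. So the inequality holds on a fixed neighborhood of $\{p=0\}$ for every $k>0$, and on the rest of the torus for large $k$.
\end{proof}

\subsection{Basic slices}
A \emph{basic slice} is a tight, minimally twisting $T^2\times I$ whose boundary tori are convex, each with two dividing curves, and whose two boundary slopes are those of an integral basis. As in \cite{CM}, slopes decrease in the direction of $I$. We need the following parts of the classification of Giroux \cite{Gi00} and Honda \cite[Sections 4 and 5.1]{Ho}.
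\begin{enumerate}
\item[(B1)] Every rational slope between the boundary slopes of a basic slice occurs on a boundary-parallel convex torus with two dividing curves.
\item[(B2)] For given boundary foliations there are two basic slices up to isotopy. They are distinguished by the \emph{sign} of the relative Euler class, a nonzero element of $H_1(T^2)$. A basic slice which is a layer of another has the same sign.
\item[(B3)] The union of two adjacent basic slices is universally tight if and only if their signs agree.
\item[(B4)] In a tight solid torus, no boundary-parallel convex torus has meridional slope, and the layer between two such tori is minimally twisting. If the meridian has slope $0$ and the boundary has slope $\infty$, then all other slopes which occur are negative when the solid torus lies on the negative side of its boundary, and positive otherwise.
\end{enumerate}

\subsection{Completions}
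We record a weak filling as a symplectic form $\omega$ on $W$ and a 1-form $\alpha$ on $\partial W$ with $\alpha\wedge d\alpha>0$ and $\alpha\wedge\omega>0$. A \emph{deformation} is a path of such pairs. In the exact case we require the path to have the form $(d\lambda,\lambda|_{\partial W})$ throughout. The next lemma is standard; compare \cite{El04,MNW}.

\begin{lemma}\label{lem:end}
Let $(W,\omega)$ be an exact or weak filling of $(M,\ker\alpha)$, and let $U\subset M$ be a solid torus. Then $\omega$ extends symplectically to $\widehat W=W\cup([1,\infty)_r\times M)$ so that, for some $r_0$:
\begin{enumerate}
\item $\omega=d(r\alpha)$ on $[r_0,\infty)\times U$;
\item for every smooth $h\colon M\to[r_0,\infty)$, the domain $W_h$ bounded by the graph of $h$, with contact form $h\alpha$, is a filling deformation equivalent to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the exact case, extend $\lambda$ by $r\alpha$. In the weak case, put $\omega_M=\omega|_{TM}$. There is a collar on which $\omega=\omega_M+d((r-1)\alpha)$, and this form is symplectic for all $r\ge1$. As $H^2(U)=0$, we may write $\omega_M-d\alpha=\Omega+d\sigma$ with $\Omega|_U=0$. On the end, use $\Omega+d(r\alpha+f(r)\sigma)$, where $f$ decreases from $1$ to $0$ and vanishes for $r\geq r_0$. The square of this form is
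\[
2\,dr\wedge(\alpha+f'\sigma)\wedge(r\,d\alpha+\Omega+f\,d\sigma),
\]
which is positive if $f=1$ until $r$ is large and $|f'|$ is small. We then have $\alpha\wedge\omega>0$ on each level of $r$ and on each graph in $\{r\ge r_0\}$. Moving the boundary through these hypersurfaces gives the deformation.
\end{proof}

\subsection{Round handles}\label{sec:round}
For a constant $K$, consider the form
\[
\lambda_K=p\,d\theta+t\,dy+Ky\,dt
\]
on $S^1\times\RR^3$. If $K>1$ it is a Liouville form, with Liouville field
\[
Z=p\,\partial_p+\tfrac1{K-1}(Ky\,\partial_y-t\,\partial_t).
\]
Let $\Delta$ be an oval such that $Z$ points out of $H=S^1\times\Delta\times[-\delta,\delta]_t$ along $S^1\times\partial\Delta\times[-\delta,\delta]$. Along the faces $t=\pm\delta$ the field $Z$ points inward. The induced contact forms $p\,d\theta\pm\delta\,dy$ make these faces standard neighborhoods of Legendrian knots. Thus $H$ is a \emph{round symplectic 1-handle} in the sense of \cite{CM}; see also \cite{Av}.

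Suppose that $H$ lies in a filling $W$ and meets $\partial W$ in $S^1\times\partial\Delta\times[-\delta,\delta]$. Suppose also that near $H$ we have $\omega=d\lambda_K$ and $\alpha=\lambda_K|_{\partial W}$, with $\lambda=\lambda_K$ in the exact case. At the corners of $\overline{W\setminus H}$, the field $Z$ points outward along both faces. Rounding the corners therefore gives a filling $W'$, exact if $W$ is, and $W$ is the result of attaching $H$ to $W'$.

\subsection{Holomorphic discs}
Let $(X,\omega)$ be a weak filling of $(\partial X,\xi_X)$, let $J$ be an $\omega$-tame almost complex structure preserving $\xi_X$, and let $L\subset\partial X$ be a totally real surface. Below, discs and spheres are nonconstant and $J$-holomorphic, discs have boundary on $L$, and $\mu$ is the Maslov index.
\begin{enumerate}
\item[(H1)] (Maximum principle \cite{El90}.) Spheres and interiors of discs avoid $\partial X$. Discs are transverse to $\partial X$, and their boundaries are positively transverse to $\xi_X$.
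\item[(H2)] (Compactness \cite[Theorem 1.1]{FZ}.) A sequence of discs of bounded area, with boundaries in a compact subset of $L$, has a subsequence converging to a stable map made of discs and spheres. The relative homotopy class is preserved.
\item[(H3)] (Generic transversality \cite{MS,Ye}.) After a small perturbation of $J$ on a given open set, every sphere with an injective point in that set has $c_1\ge1$, and every such disc has $\mu\ge1$.
\item[(H4)] (Automatic transversality \cite{HLS,Ye}.) Near an embedded disc with $\mu=2$, the unparametrized discs form a smooth 1-manifold, whose tangent line is spanned by a nowhere zero normal field.
\item[(H5)] (Positivity of intersections \cite[Appendix E]{MS}, \cite{Ye}.) Isolated interior intersections count positively, and count $1$ only if transverse. A disc with embedded boundary has finitely many noninjective points, and is embedded if it is a smooth limit of embedded discs.
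\end{enumerate}

\subsection{The splitting slope}
The bound on $s$ comes from tightness, as in \cite{CM}.

\begin{lemma}\label{lem:slope}
If splitting along $T$ with slope $s$ gives a tight manifold, then $0\le s\le s_2-1$.
\end{lemma}

\begin{proof}
By (B1), the two basic slices contain convex tori of all rational slopes in $[-\infty,-1]$ and in $[s_2,\infty]$. After splitting, each slice is a boundary collar of a solid torus with meridian $s$. By (B4), $s$ lies in neither interval.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix $T\subset(M,\xi)$ and $(W,\omega)$ as in the theorem. We first find a model for $T$ and use it to enlarge $W$ to a weak filling $X$ in which $T$ has become a sphere. We fill this sphere by holomorphic discs and intersect the resulting ball with $W$. This gives a solid torus, around which we construct the round handle.

The model lives in $E=T^*S^1\times\CC$, with coordinates $(\theta,p)$ and $z=x+iy=\sqrt q\,e^{i\phi}$ and with Liouville form
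\[
\lambda_E=p\,d\theta+x\,dy-y\,dx=p\,d\theta+q\,d\phi .
\]
The Liouville flow rescales $(p,q)$. The hypersurface $Y=\{p^2+|z|^2=1\}$ is the standard tight $S^1\times S^2$. On the torus $T_Y=Y\cap\{x=0\}$ the form $\lambda_E$ restricts to $p\,d\theta$, so $T_Y$ is convex by Lemma \ref{lem:adapted}.

\begin{lemma}\label{lem:model}
After an isotopy of $T$ through convex tori, there is a contact embedding into $M$ of a neighborhood of $T_Y\cup\{p\le0\}\subset Y$ which takes $T_Y$ to $T$.
\end{lemma}

\begin{proof}
We may assume that $s_2\ge1$. Otherwise, shrink $T^2\times[1,2]$ to a basic slice with slopes $\infty$ and $1$; by (B1)--(B3), the smaller neighborhood still shows that $T$ is mixed.

The torus $T_Y$ bounds the solid tori $Y_0=\{x\le0\}$ and $Y_2=\{x\ge0\}$. Orient it as $\partial Y_0$, and give the common meridian slope $0$ and the dividing curves slope $\infty$. Where $p\ne0$, the contact structure is the kernel of $d\theta+\beta$, with $\beta=(p^{-1}-p)\,d\phi$. On each open quarter sphere $\{\pm x>0,\ p>0\}$, the form $d\beta$ is an area form of infinite total area. Choose closed discs
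\[
G_0\subset\{x<0,\ p>0\},\qquad G_2\subset\{x>0,\ p>0\}
\]
of areas $2\pi$ and $2\pi s_2$. By Stokes' theorem, the tori $S^1\times\partial G_0$ and $S^1\times\partial G_2$ have linear characteristic foliations of slopes $\pm1$ and $\pm s_2$. Perturb each to a convex torus with two dividing curves, and let $N_i\subset Y_i$ be the layer between that torus and $T_Y$. By (B4), the slopes are $-1$ and $s_2$, and $N_0$ and $N_2$ are basic slices.

We claim that their signs are opposite. The involution $\iota(\theta,p,z)=(-\theta,-p,z)$ preserves $\lambda_E$ and each $Y_i$, and acts as $-1$ on $H_1(T_Y)$. So $\iota(N_i)$ has the same slopes as $N_i$ and the opposite sign. The union $N_0\cup\iota(N_2)$ misses an $S^1$-fiber over each of the hemispheres $\{p>0\}$ and $\{p<0\}$. Moving these fibers to the poles is a transverse isotopy, so it extends to a contact isotopy of $Y$. Hence $N_0\cup\iota(N_2)$ embeds in
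\[
\Bigl(Y\setminus\{z=0\},\ \ker\bigl(d\phi+\tfrac{p}{1-p^2}\,d\theta\bigr)\Bigr),
\]
whose universal cover is the standard $\RR^3$. By (B3), $N_0$ and $\iota(N_2)$ have the same sign, and the claim follows.

The halves of $T^2\times[0,2]$ also have opposite signs. Once the characteristic foliations of its three tori are adjusted, (B2) identifies $T^2\times[0,2]$ with $N_0\cup N_2$ or with $\iota(N_0\cup N_2)$. In either case $N_0\cup N_2$ embeds in $M$ with $T_Y$ going to $T$, and its interior contains $T_Y\cup\{p\le0\}$.
\end{proof}

This lemma is our only use of the mixed condition. We now make the symplectic cut.

Choose $0<\epsilon<1$ so that the solid torus $U=Y\cap\{p\le\epsilon q\}$ lies in the neighborhood of Lemma \ref{lem:model}, and regard $U$ as a subset of $M$. Let $0<c<\epsilon/12$ be a small constant, which will be chosen in terms of $\epsilon$ alone. Apply Lemma \ref{lem:end} to $U$. The symplectization of $U$ is the cone $\{p\le\epsilon q\}\subset E$ minus the circle $\{p=q=0\}$. So, after multiplying all forms on $\widehat W$ by a small constant, we may assume that the end $\{r>r_0\}$ contains
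\[
P=\{p\le\epsilon q,\ |p|+q\ge c/2\}\subset E,
\]
with $r\alpha=\lambda_E$ on $P$.

Let $Q$ be the triangle $\{p\ge-c,\ q\ge0,\ p+q\le1-c\}$. Choose $h\colon M\to(r_0,\infty)$ so that
\[
W_h\cap P=\{(p,q)\in Q\}\cap P,
\]
and so that $h$ is smooth except at the corner $(p,q)=(-c,1)$. Put
\[
w=\sqrt{p+c}\;e^{i\theta},\qquad\text{so that}\qquad \lambda_E+c\,d\theta=|w|^2d\theta+|z|^2d\phi .
\]
In the coordinates $(z,w)\in\CC^2$, the form $\omega$ is twice the standard one, and $Q$ corresponds to the unit ball $B^4$. Collapsing the $\theta$-circles in the face $\{p=-c\}$ of $W_h$ therefore gives a compact symplectic manifold $X$ with smooth boundary. With $\kappa=\sqrt{1-3c}$, the part of $X$ identified with a subset of $B^4$ contains a neighborhood of
\[
C=B^4\cap\{w=0\}\qquad\text{and}\qquad A=B^4\cap\{|z|\ge\kappa\}.
\]

We view $T$ in $\partial W_h$ by means of the graph of $h$. The part of $T$ outside the collapsed face is an open annulus $S^*\subset\partial X$. Its closure is a smooth sphere $S=S^*\cup\{(\pm i,0)\}$, which in the coordinates above is $S^3\cap\{x=0\}$.

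\begin{lemma}\label{lem:cut}
For small $c$, the manifold $X$ is a weak filling of a contact structure $\xi_X=\ker\alpha_X$ such that:
\begin{enumerate}
\item $\xi_X$ is the standard contact structure of $S^3$ near $A\cap S^3$;
\item $\alpha_X$ restricts to $S^*$ as a positive multiple of $d\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a cutoff function $\chi(|w|^2)$ equal to $1$ for $|w|^2\le\epsilon/4$ and to $0$ for $|w|^2\ge\epsilon/2$. Its support in $S^3$ lies in $\{p<\epsilon q\}$, so we may set
\[
\alpha_X=h\alpha+c\,\chi\,d\theta .
\]
For $|w|^2\le\epsilon/4$ this is the standard contact form on $S^3$. On the shell $\epsilon/4\le|w|^2\le\epsilon/2$, which does not depend on $c$, it converges smoothly to the standard form as $c\to0$. Elsewhere it is $h\alpha$. So $\alpha_X\wedge d\alpha_X>0$ and $\alpha_X\wedge\omega>0$ for small $c$.

Over $U$, the restriction of $\alpha_X$ to $S^*$ is $(p+c\chi)\,d\theta$. The coefficient is $|w|^2$ where $\chi=1$, and is at least $p>0$ where $\chi<1$. On $T\setminus U$ the restriction is a positive multiple of $p\,d\theta$, and again $p>0$.
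\end{proof}

The leaves of the characteristic foliation of $S^*$ are thus the fibers of $\theta\colon S^*\to S^1$, each an open arc between the poles $(\pm i,0)$. For $\kappa\le|\tau|<1$, the \emph{flat disc} $B^4\cap\{z=i\tau\}$ has boundary on $S^*$ and Maslov index $2$. The next lemma continues this family in the manner of \cite{El90}. We include the argument because $C$ must stay holomorphic and $X$ may contain holomorphic spheres.

\begin{lemma}\label{lem:fill}
The sphere $S$ bounds a properly embedded 3-ball $\mathcal B\subset X$ which, away from the poles, is smoothly foliated by symplectic discs $D_\tau$, $\tau\in(-1,1)$, such that:
\begin{enumerate}
\item $D_\tau$ is the flat disc $\{z=i\tau\}$ if $|\tau|\ge\kappa$, and misses $\{|z|>\kappa\}$ otherwise;
\item $D_\tau$ is transverse to $\partial X$, and $d\theta>0$ along $\partial D_\tau$;
\item $D_\tau$ meets $C$ in one point, transversely and positively.
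\end{enumerate}
\end{lemma}

\begin{proof}
Choose a tame $J$ which preserves $\xi_X$ and equals $i$ at all points of $A\cup C$. Then $S^*$ is totally real. Perturb $J$ as in (H3) on the complement of $A\cup C\cup\partial X$.

Let $u$ be a disc with boundary on $S^*$. By (H1) and Lemma \ref{lem:cut}, $d\theta>0$ along its boundary. So the boundary has positive degree over $S^1$, and is embedded if the degree is $1$.

If $u$ meets $\{|z|>\kappa\}$, then it covers a flat disc. Indeed, on the preimage of this set $z\circ u$ is holomorphic, is imaginary at boundary points, and attains its maximum modulus. By Schwarz reflection and the maximum principle, the set where the maximum is attained is open as well as closed, so $z\circ u$ is constant. The same conclusion holds if $u$ lies in $A\cup C\subset\CC^2$, since then $x\circ u$ is harmonic with zero boundary values. No sphere lies in $A\cup C$. It follows from (H3) and (H5) that
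\begin{equation}\label{eq:index}
c_1\ge1\ \text{ for all spheres},\qquad \mu\ge1\ \text{ for all discs of degree }1 .
\end{equation}

In the space of unparametrized embedded discs with $\mu=2$, let $\mathcal M$ be the component containing the flat discs with $\tau\le-\kappa$. Its members have degree $1$, so each meets each leaf $\Lambda$ of $S^*$ once. By (H4), the resulting map $\mathcal M\to\Lambda$ is a local diffeomorphism from a connected 1-manifold to an interval. It is therefore an open embedding. In particular, $\mathcal M$ is an interval and its members have disjoint boundaries. The intersection number of two distinct members is then independent of the pair, and it vanishes for nearby members by (H4). By (H5), the members are pairwise disjoint. By Stokes' theorem, their areas differ by at most $\int_S|\omega|$.

We claim that the image of $\mathcal M\to\Lambda$ is closed. Take a sequence in $\mathcal M$ whose image converges in $\Lambda$. If infinitely many of its terms are flat, they converge to a flat disc. Otherwise we may assume that all terms miss $\{|z|>\kappa\}$, so that (H2) applies. Degrees are positive and add up to $1$, so the limit has exactly one nonconstant disc $u$, of degree $1$. If $v_j$ are its spheres, then
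\[
2=\mu(u)+2\sum_j c_1(v_j),
\]
and \eqref{eq:index} shows that there are none. The convergence is therefore smooth, and $u$ is embedded by (H5). So $u\in\mathcal M$, which proves the claim.

Thus $\mathcal M\to\Lambda$ is a diffeomorphism. The members through points of $\Lambda$ with $|z|>\kappa$ are flat, so $\mathcal M$ contains all the flat discs and can be parametrized as in (1). By (H4) and disjointness, its members and the two poles form a smoothly embedded ball. Property (2) comes from (H1). Finally, $\partial C$ meets $S$ only at the poles, so $D_\tau\cdot C$ is independent of $\tau$. It equals $1$ for flat discs, and (H5) gives (3).
\end{proof}

We return to $W$ by deleting a neighborhood of $C$.

\begin{lemma}\label{lem:torus}
After a deformation through fillings of $(M,\xi)$, the filling $W$ contains a properly embedded solid torus $V=S^1\times\Delta$, with $\Delta$ an oval, such that:
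\begin{enumerate}
\item $\omega(\partial_p,\partial_\theta)>0$ on $V$;
\item the contact form is adapted on $\partial V$;
\item $\partial V$ is isotopic to $T$ through convex tori.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fill}(3) and compactness, the discs $D_\tau$ with $\tau^2\le1-2c$ meet a fixed neighborhood of $C$ in graphs $z=g(\tau,w)$. Here $g$ is smooth, $g=i\tau$ for $|\tau|\ge\kappa$, and $|g|\le\kappa$ otherwise. For each fixed $w$, the map $\tau\mapsto g(\tau,w)$ is an embedded arc.

Take $\rho>0$ small, and delete $\{|w|<\rho\}$ from $X$. This replaces $Q$ by $Q\cap\{p\ge\rho^2-c\}$. The line $q=1-2c$ meets the sides of this triangle at $p=\rho^2-c<0$ and at $p=c>0$. We can therefore round the top corner convexly, within $\{q>1-2c\}$, so that $q$ has exactly one critical point on the new arc, located at $p=0$. The resulting domain is bounded by a smooth graph in $\widehat W$. By Lemma \ref{lem:end} we may take it to be $W$, with contact form $\lambda_E$ over $U$. Put $V=\mathcal B\cap W$, and let $\Delta$ be the set of $(p,y)$ for which $(p,y^2)$ lies in the rounded triangle. This is an oval.

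The part of $V$ with $|\tau|\ge\kappa$ lies in $\{x=0\}$. In the coordinates $(\theta,p,y)$ it is exactly $S^1\times(\Delta\cap\{|y|\ge\kappa\})$, and $\lambda_E$ restricts to it as $p\,d\theta$. So (1) and (2) hold there.

The rest of $V$ is a bundle over $[-\kappa,\kappa]$ whose fibers are the symplectic annuli $D_\tau\setminus\{|w|<\rho\}$. Both boundary circles of each annulus are positively transverse to $\xi$. The outer circle lies in the part of $T$ where $p>0$, so this follows from Lemma \ref{lem:fill}(2). The inner circle is $z=g(\tau,\rho e^{i\theta})$, oriented by decreasing $\theta$, and along it $\lambda_E=(-c+O(\rho))\,d\theta$.

The diffeomorphisms of an annulus which preserve its orientation and each boundary circle form a connected group. So the coordinates at the two ends of $V$ extend to an identification $V=S^1\times\Delta$ with $y=\tau$. The annuli are oriented by $dp\wedge d\theta$, and (1) and (2) follow.

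The torus $\partial V$ differs from $T$ only inside $\{|w|=\rho,\ q\le1-2c\}$, where it is the union of the inner circles. Replace these by the circles $z=g(\tau,\nu\rho e^{i\theta})$, with $\nu$ decreasing from $1$ to $0$. We arrive at the product of $S^1$ with the arc $g(\cdot,0)$. Then isotope this arc to the imaginary axis within the disc $\{q\le1-2c\}$, keeping it fixed near its ends. We arrive at $T$. The circles remain transverse throughout, so the contact form is adapted on every intermediate torus. Lemma \ref{lem:adapted} gives (3).
\end{proof}

From now on $(\theta,p,y)$ denote the coordinates on $V$, and $\alpha$ denotes the contact form on the new boundary $\partial W$.

\begin{lemma}\label{lem:handle}
After a reparametrization of $y$ and a deformation of $W$ during which $\partial V$ stays convex, $V$ has a neighborhood $V\times[-2\delta,2\delta]_t$ on which $\omega=d\lambda_K$ and $\alpha=\lambda_K|_{\partial W}$, for some $K>1$. In the exact case, $\lambda=\lambda_K$ there.
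\end{lemma}

\begin{proof}
Choose a tubular neighborhood $V\times I$ which meets $\partial W$ in $\partial V\times I$. Choose the sign of the coordinate $t\in I$ so that $W$ is oriented by $dp\wedge d\theta\wedge dy\wedge dt$. Then $\partial W$ is oriented by $dt\wedge d\theta\wedge d\ell$. Let $\lambda$ be a primitive of $\omega$ on $V\times I$, namely the given one in the exact case. Recall that $\lambda_0=p\,d\theta+t\,dy$.

Replace the coordinate $y$ by $\sinh(ky)$ with $k$ large; this takes $\Delta$ to another oval. By Lemmas \ref{lem:adapted} and \ref{lem:torus}, after shrinking $I$ we have
\begin{align}
dy\wedge dt\wedge\eta&>0\quad\text{on }V\times I,\label{eq:int}\\
dt\wedge(y\,\eta+\beta\wedge dy)&>0\quad\text{on }\partial V\times I.\label{eq:bdry}
\end{align}
Here \eqref{eq:int} holds for $\eta=\omega$ and $\eta=d\lambda_0$, and \eqref{eq:bdry} holds for $(\beta,\eta)=(\alpha,\omega)$, $(\alpha,d\alpha)$ and $(\lambda_0,d\lambda_0)$.

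Take cutoff functions $\chi(t)$ and $\psi(t)$, supported in the interior of $I$, with $\chi=1$ near $0$ and $\psi=1$ on the support of $\chi$. For $a\ge0$ and $\nu\in[0,1]$, set
\begin{align*}
\omega_\nu&=\omega+d\bigl(\nu\chi\,(\lambda_0-\lambda)\bigr), & \omega_{a,\nu}&=\omega_\nu+a\psi\,dy\wedge dt,\\
\alpha_\nu&=\alpha+\nu\chi\,(\lambda_0-\alpha), & \alpha_{a,\nu}&=\alpha_\nu+a\psi\,y\,dt .
\end{align*}
Then
\begin{align*}
\omega_{a,\nu}^2&=\omega_\nu^2+2a\psi\;dy\wedge dt\wedge\omega_\nu,\\
\alpha_{a,\nu}\wedge\omega_{a,\nu}&=\alpha_\nu\wedge\omega_\nu+a\psi\;dt\wedge(y\,\omega_\nu+\alpha_\nu\wedge dy),\\
\alpha_{a,\nu}\wedge d\alpha_{a,\nu}&=\alpha_\nu\wedge d\alpha_\nu+a\psi\;dt\wedge(y\,d\alpha_\nu+\alpha_\nu\wedge dy).
\end{align*}
Modulo $dt$, the triple $(\alpha_\nu,d\alpha_\nu,\omega_\nu)$ is a convex combination of $(\alpha,d\alpha,\omega)$ and $(\lambda_0,d\lambda_0,d\lambda_0)$. By \eqref{eq:int} and \eqref{eq:bdry}, the coefficient of $a\psi$ is positive in each line. The first term in each line is positive if $\nu=0$, and is positive off the support of $\chi$ for every $\nu$.

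Consequently $(\omega_{a,\nu},\alpha_{a,\nu})$ is a weak filling when $\nu=0$ and $a\ge0$, and also for all $\nu$ when $a=K$ is large. First increase $a$ from $0$ to $K$, and then increase $\nu$ from $0$ to $1$. At the end, the forms are $d\lambda_K$ and $\lambda_K$ near $t=0$. The torus $\partial V$ stays convex because $y\,d\alpha_\nu+\alpha_\nu\wedge dy>0$ on it. In the exact case, the whole path is induced by the Liouville forms $\lambda+\nu\chi\,(\lambda_0-\lambda)+a\psi\,y\,dt$.
\end{proof}

We can now finish. Since $\lambda_K$ restricts to a positive contact form on $\partial W$, its Liouville field $Z$ points outward there. So $H=V\times[-\delta,\delta]$ is a round symplectic 1-handle. By Section \ref{sec:round}, $W$ is obtained by attaching $H$ to a filling $(W',\omega')$, which is exact if $W$ is.

The boundary $(M',\xi')$ of $W'$ is obtained from $\partial W$ by deleting $\partial V\times(-2\delta,2\delta)$ and gluing in two solid tori with meridian $\partial\Delta$. By \eqref{eq:bdry}, the deleted layer is swept out by convex tori with dividing set $\{y=0\}$. The flow of $Z$ in the model $S^1\times\RR^3$ gives contact embeddings of the two solid tori into the hypersurfaces $\{t=\pm\delta\}$. These are copies of the standard $J^1S^1$, so the solid tori are tight. Their meridian meets each dividing curve once, so its slope is an integer $s$.

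Thus $(M',\xi')$ is the splitting of $\partial W$ along $\partial V$ with slope $s$. By Lemma \ref{lem:torus}(3), Lemma \ref{lem:handle} and Section \ref{sec:convex}, it is also the splitting of $(M,\xi)$ along $T$ with slope $s$. It is fillable and hence tight, so Lemma \ref{lem:slope} gives $0\le s\le s_2-1$. Theorem \ref{thm:main} follows.\qed

\end{document}
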